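\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Alt}{\operatorname{Alt}}

\title[Polynomiality of curve counts on toric surfaces]
{Polynomiality of curve counts on toric surfaces\\ with arbitrary contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of genus $g$ curves on a toric surface that pass through
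general points and have prescribed contact orders with the toric boundary, as a
function of all the contact orders. We prove that it is piecewise
quasi-polynomial for every toric surface and every genus. For
$\PP^1\times\PP^1$ it is polynomial on the resonance chambers, which answers a
question of Corey, Markwig and Ranganathan. No other smooth projective toric
surface has piecewise polynomial counts in all genera. For the projective plane
a period first appears in genus three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Curves in $\PP^1\times\PP^1$}

We begin with the case that motivates the general results. Let
$a=(a_1,\dots,a_r)$ be a vector of non-zero integers with sum zero. The double
Hurwitz number of genus $g$ counts rational functions with divisor
$\sum a_jq_j$ and with prescribed simple branch points. Goulden, Jackson and
Vakil \cite{GJV} proved that it is a piecewise polynomial function of $a$. The
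walls are those of the \emph{resonance arrangement}, that is, the hyperplanes
$\sum_{j\in I}a_j=0$; see also \cite{CJM}.

Now take a second such vector $b=(b_1,\dots,b_s)$. Consider connected curves of
genus $g$ with two rational functions whose divisors are $\sum a_jq_j$ and
$\sum b_jq'_j$, where the $r+s$ points are distinct and labelled. Let
$N_g(a,b)$ be the number of the resulting maps to $\PP^1\times\PP^1$ that pass
through $g-1+r+s$ general points.

Ardila and Brugall\'e \cite{AB} proved that $N_g(a,b)$ is piecewise polynomial
in $a$ when $b$ is fixed with all entries $\pm1$. Their proof uses floor
diagrams, and it needs this transversality. Corey, Markwig and Ranganathan
\cite[\S1.1]{CMR} asked what happens without it.

\begin{problem}\label{prob}
How does $N_g(a,b)$ depend on the contact orders when these are arbitrary along
all four boundary divisors? Does piecewise polynomiality persist?
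\end{problem}

They proved polynomiality in genus zero in two situations. In both, the curve
is still transverse to one boundary divisor, and the contact with the opposite
divisor is either maximal or of order at most two. They also point out an
obstacle in higher genus. The numbers $N_g(a,b)$ are integrals against the rank
two double ramification cycle \cite{RK}, and unlike the rank one cycle this
class is not polynomial \cite[\S2.2]{CMR}.

As a concrete example, we will find that
\begin{equation}\label{eq:ex}
N_1\big((a,-a),(b,-b)\big)=\tfrac1{36}\,a^3b^3(a^2-1)(b^2-1)\qquad(a,b>0).
\end{equation}

\subsection{Logarithmic invariants of toric surfaces}

The general setting is as follows. Fix primitive vectors
$\rho_1,\dots,\rho_n\in\ZZ^2$ that span $\RR^2$, with repetitions allowed. Put
\[
\Lambda=\Big\{w\in\ZZ^n:\sum w_j\rho_j=0\Big\},\qquad
\Lambda_+=\Lambda\cap\ZZ_{>0}^n .
\]
Let $X$ be a projective toric surface whose fan contains the rays of the
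$\rho_j$. An element $w\in\Lambda_+$ prescribes $n$ labelled contact points,
the $j$-th of order $w_j$ along the divisor of $\rho_j$. Their positions are
not fixed. For $g,h\ge0$ put $m=g-1+n$ and
\[
N_{g,h}(w)=\int_{[\overline M^{\log}_{g+h,m}(X,w)]^{\rm vir}}
(-1)^h\lambda_h\prod_{i=1}^m{\rm ev}_i^*({\rm pt}).
\]
The number $N_g=N_{g,0}$ is the count of genus $g$ curves through $m$ general
points \cite{Mi,MR}. By Bousseau's theorem \cite{Bo}, the numbers $N_{g,h}$ for
all $h$ are equivalent to the refined count of Block and G\"ottsche \cite{BG}.

Ardila and Brugall\'e treat all Hirzebruch surfaces, and they propose extending
their theorem to other toric surfaces and to refined invariants. Hahn and Reda
\cite{HR} extended it to $h$-transverse polygons. In these results the contact
orders vary along two opposite divisors and the curves are transverse to the
others. Ding and Ni \cite{DN} obtained polynomiality with lambda classes for
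$h$-transverse polygons in a different regime, where the number of nodes is
fixed instead of the genus.

The difficulty in general is visible tropically. Whether a tropical curve of a
given type exists depends on the signs of determinants of its edge vectors.
These conditions are not linear, so the theory of lattice points in polytopes
does not apply to the individual types.

\subsection{Statement of the main results}

A \emph{face} of a hyperplane arrangement is a maximal set on which each
defining form has constant sign, and a \emph{chamber} is an open face. A
function on $\Lambda_+$ is \emph{piecewise polynomial} if it is polynomial on
each face of some finite arrangement of rational linear hyperplanes. It is
\emph{piecewise quasi-polynomial} if this holds on each coset of a finite index
sublattice of $\Lambda$.

\begin{theorem}\label{thm:quasi}
For all $\rho_1,\dots,\rho_n$ and all $g,h\ge0$, the function $N_{g,h}$ on
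$\Lambda_+$ is piecewise quasi-polynomial, of degree at most $2(3g-2+n+2h)$.
For $g=0$ it is piecewise polynomial.
\end{theorem}

No assumption is made on the fan, and all contact orders vary at once. The
theorems of \cite{AB,HR} also allow some contact points to be fixed; we do not
treat that variant.

For $\PP^1\times\PP^1$ we obtain a more precise statement, which solves
Problem \ref{prob}.

\begin{theorem}\label{thm:quadric}
Fix $g,h\ge0$ and $r,s\ge2$, and put $D=3g-2+r+s+2h$. Let $\mathfrak a$ and
$\mathfrak b$ be faces of the resonance arrangements for $a$ and $b$, on which
no coordinate vanishes. Then on $\mathfrak a\times\mathfrak b$ the function
$N_{g,h}(a,b)$ is given by a polynomial $Q(a,b)$ with the following properties.
\begin{enumerate}
\item It has degree at most $D$ in $a$ and degree at most $D$ in $b$.
\item It satisfies $Q(-a,b)=Q(a,-b)=(-1)^DQ(a,b)$.
\end{enumerate}
\end{theorem}

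Thus the walls are exactly as restricted as for double Hurwitz numbers, and
none of them involves both $a$ and $b$. The degree bound is attained in
\eqref{eq:ex}.

We next ask whether the periods in Theorem \ref{thm:quasi} really occur.

\begin{theorem}\label{thm:periods}\leavevmode
\begin{enumerate}
\item If all $\rho_j$ are among $\pm(1,0),\pm(0,1),\pm(1,1)$ and $g\le2$, then
$N_{g,h}$ is piecewise polynomial.
\item For $\PP(1,1,\kappa)$ with $\kappa\ge2$ and four contact points, $N_1$ is
not piecewise polynomial in general.
\item For $\PP^2$ with two contact points on each boundary line, $N_3$ is not
piecewise polynomial.
\end{enumerate}
\end{theorem}

The first item covers the five smooth toric del Pezzo surfaces. In the other
two we compute the leading periodic terms; see \eqref{eq:per1} and
\eqref{eq:per3}.

Every smooth projective toric surface other than $\PP^1\times\PP^1$ is an
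iterated toric blow-up of $\PP^2$ or of a Hirzebruch surface
$\mathbb F_\kappa$ with $\kappa\ge1$. Its fan therefore contains the rays of
$\PP(1,1,\kappa)$ for some $\kappa\geq1$, and we obtain the following.

\begin{corollary}
Among smooth projective toric surfaces, $\PP^1\times\PP^1$ is the only one for
which the counts $N_g$ are piecewise polynomial in every genus and for all
numbers of contact points.
\end{corollary}

The key to the proofs is that the non-linear conditions disappear once tropical
trees with the same leaves are added up. We place the points on a line, as in
Mikhalkin's lattice path algorithm \cite{Mi}. A curve then breaks into trees,
one for each end. The total weight of the trees with given leaves is a
coefficient in a factorization in a nilpotent group. To compute it, one only
has to compare sums of leaf vectors with the direction of the end, and that
direction is fixed.

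Several ingredients are taken from elsewhere. Encoding trees by rays with
square-zero labels is due to Gross, Pandharipande and Siebert \cite{GPS}, and
in the refined case to Filippini and Stoppa \cite{FS}. Factorization according
to the sign of a linear form, and the primitive wall-crossing formula, are
standard for wall-crossing structures \cite{KS}. Summing polynomials over flows
on graphs is the method of \cite{CJM,AB}.

\subsection{Overview of the paper}

Section \ref{sec:prelim} recalls the tropical description of the invariants and
the facts about lattice sums that we use. In Section \ref{sec:tree} we study
the total weight of trees with given leaves, which we call a tree function. In
Section \ref{sec:proofs} we express the invariants through tree functions and
prove the main results.

Throughout, $x$ and $y$ are the coordinates on $\RR^2$, and
\[
\omega(u,v)=x(u)y(v)-y(u)x(v),\qquad
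\langle u,v\rangle=\frac2\hbar\sin\frac{\hbar\,\omega(u,v)}2 ,
\]
the latter viewed as a power series in $\hbar$. We write $[k]=\{1,\dots,k\}$,
$u_I=\sum_{i\in I}u_i$ and $t_+=\max(0,t)$. The indicator function of a
condition is denoted by $\one[\,\cdot\,]$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Tropical curves}\label{sec:trop}

Put $v_j=w_j\rho_j$. We consider connected parametrized tropical curves in
$\RR^2$ of genus $g$, without contracted edges, whose labelled ends have
weighted directions $v_1,\dots,v_n$.

For points $p_1,\dots,p_m$ in tropically general position, finitely many such
curves pass through them. They are trivalent, and the marked points lie in the
interiors of edges. Each component of the complement of the marked points is a
tree with exactly one end \cite[\S4, in particular Lemma 4.20]{Mi}.

Give a vertex the weight $\langle u,u'\rangle$, where $u,u'$ are two of its
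weighted edge vectors, ordered so that $\omega(u,u')>0$. The weight of a curve
is the product of the weights of its vertices. The total weight does not depend
on the general points \cite{IM}, and \cite[Theorem 1]{Bo} states that
\begin{equation}\label{eq:corr}
\sum_{h\ge0}N_{g,h}(w)\,\hbar^{2h}=\sum_{\text{curves}}\ \prod_{\text{vertices}}
\langle u,u'\rangle .
\end{equation}

We need two more facts. First, on a line of irrational slope the $m$-tuples in
general position are dense, because every tropical curve meets the line in a
finite set \cite[\S7.2]{Mi}. Second, every weighted edge vector $u$ satisfies
\begin{equation}\label{eq:box}
|x(u)|\le\sum_j|x(v_j)|,\qquad |y(u)|\le\sum_j|y(v_j)| .
\end{equation}
Indeed, by balancing, the sum of $|x(u)|$ over the edges that cross a general
vertical line does not depend on the line, and similarly for $y$.

\subsection{Sums over lattice points}\label{sec:lattice}

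Let $f$ be a function on $\RR^N$ that is a finite sum of polynomials times
indicator functions of rational polyhedra. Cut $\ZZ^N$ into orthants. On each
of them the series $\sum f(z)e^{\xi\cdot z}$ converges for $\xi$ in an open set
and continues meromorphically. Let $\sigma(f)$ be the sum of these meromorphic
functions. It is linear in $f$, and it is the ordinary sum if $f$ has finite
support on $\ZZ^N$. It vanishes on a polynomial times the indicator function of
a polyhedron containing a line.

For $P\in\RR^N$ let $f_P$ be obtained by replacing each polyhedron by its
tangent cone at $P$, which is empty if $P$ is not in the closure. Brion's
theorem says that
\begin{equation}\label{eq:brion}
\sigma(f)=\sum_P\sigma(f_P),
\end{equation}
where only vertices of the polyhedra contribute. See \cite{Br} and
\cite[Chapter VIII]{Ba}; polynomial weights are obtained by differentiating in
$\xi$. We fix a sufficiently general $\xi_0\in\QQ^N$, and write $\Sigma(f)$ for
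the constant term of $\sigma(f)(t\xi_0)$ at $t=0$.

Now let $f$ depend on $w\in\Lambda$. A \emph{term} is a function
\[
Q(z,w)\prod_{\ell\in\mathcal L}\one[\sgn\ell(z,w)=s_\ell],
\]
where $Q$ is a polynomial, $s_\ell\in\{+,0,-\}$, and $\mathcal L$ is a finite
set of integral linear forms on $\ZZ^N\times\Lambda$. A \emph{basis} is a set
of $N$ forms in $\mathcal L$ that are independent as forms in $z$. They vanish
at a unique point $z=P(w)$, which is linear in $w$. We call the map $P$ a
\emph{vertex} of the term, and we call it \emph{integral} if
$P(\Lambda)\subset\ZZ^N$. The \emph{walls} of the term are the hyperplanes
$\ell(P(w),w)=0$, for $\ell\in\mathcal L$ and $P$ a vertex.

\begin{lemma}\label{lem:sum}
Let $W$ be a finite sum of terms whose polynomials have degree at most $D_0$.
Assume that $W(\cdot,w)$ has finite support on $\ZZ^N$ for each
$w\in\Lambda_+$. On each face of the arrangement of walls,
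$\sum_{z\in\ZZ^N}W(z,w)$ is a quasi-polynomial of degree at most $D_0+N$. It is
the sum of the contributions $\Sigma(f_P)$, over the terms $f$ and their
distinct vertices $P(w)$, and the contribution of an integral vertex is a
polynomial.
\end{lemma}

\begin{proof}
The sum equals $\Sigma(W)$, and we apply \eqref{eq:brion} to each term. On a
face, the vertices that coincide stay the same, and the tangent cone at a
vertex $P$ is $P(w)+K$ with $K$ independent of $w$.

Let $w$ vary in a coset of a sublattice on which $P$ is integral, and fix $w_0$
in this coset. The contribution of $P$ is the constant term of
\[
Q(\partial_\xi,w)\Big(e^{\xi\cdot P(w-w_0)}\,\sigma(\one_{P(w_0)+K})\Big).
\]
The homogeneous components of the last factor have degree at least $-N$. So the
constant term is a polynomial in $w$ of degree at most $D_0+N$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $f$ be a continuous function on $\RR^N$ with compact support, polynomial on
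each face of an arrangement of rational affine hyperplanes. For sufficiently
divisible $t$, the sum $\sum_{z\in t^{-1}\ZZ^N}f(z)$ is a Laurent polynomial
$E(t)$, and $E(-t)=(-1)^NE(t)$.
\end{lemma}

\begin{proof}
Take a box that contains the support in its interior, and a rational
triangulation of it compatible with the arrangement. By continuity, $f$ is
polynomial on each closed simplex $S$. Write the sum as a sum over open
simplices. Ehrhart--Macdonald reciprocity with polynomial weights \cite{BV}
gives
\[
E(-t)=\sum_S(-1)^{\dim S}\sum_{z\in S\cap t^{-1}\ZZ^N}f(z).
\]
For $z$ in the interior of the box we have
$\sum_{S\ni z}(-1)^{\dim S}=(-1)^N$.
\end{proof}

\section{Tree functions}\label{sec:tree}

\subsection{Some definitions}

Let $u=(u_1,\dots,u_k)$ be a sequence of vectors in $\RR^2$. Let $\fg_u$ be the
free $\RR[[\hbar]]$-module with basis $e_I$, for $\emptyset\ne I\subset[k]$,
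with bracket
\[
[e_I,e_J]=\begin{cases}\langle u_I,u_J\rangle\,e_{I\cup J}&\text{if }
I\cap J=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
This is a nilpotent Lie algebra. Indeed, the bracket is the commutator for the
associative product with
$e_Ie_J=(i\hbar)^{-1}e^{i\hbar\omega(u_I,u_J)/2}e_{I\cup J}$ on disjoint sets
and zero otherwise.

Let $\theta$ be an additive real function on the subsets of $[k]$ with
$\theta([k])=0$. The sign of $\theta(I)$ splits $\fg_u$ into subalgebras
$\fg_+\oplus\fg_0\oplus\fg_-$, with projections $\pi_+,\pi_0,\pi_-$. There is a
unique $Z_\theta\in\fg_u$ such that
\begin{equation}\label{eq:fact}
\exp(e_1)\cdots\exp(e_k)=\exp(\pi_+Z_\theta)\exp(\pi_0Z_\theta)\exp(\pi_-Z_\theta),
\end{equation}
as one sees by solving for the coefficient of $e_I$ by induction on $|I|$. Let
$F_\theta(u)$ be the coefficient of $e_{[k]}$ in $Z_\theta$. The \emph{tree
function} is
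\[
F(u)=F_{\theta_u}(u),\qquad\text{where}\quad\theta_u(I)=\omega(u_{[k]},u_I).
\]

In a rooted binary tree $T$ with leaves $1,\dots,k$, we identify an edge with
the set $I$ of leaves above it. We put
$\omega_T(u)=\prod\langle u_I,u_J\rangle$, where $(I,J)$ runs over the pairs of
incoming edges at the $k-1$ nodes, in some fixed order.

Next let $\lambda=x+\varepsilon y$ and $L=\ker\lambda$. Suppose that
$\lambda(u_i)>0$ for all $i$, and let $p_1,\dots,p_k\in L$ have decreasing
$y$-coordinates. We define \emph{realized} trees recursively. The leaf $i$ is
realized, by the ray $p_i+\RR_{\ge0}u_i$. If the rays of two realized trees
with disjoint leaf sets $I,J$ cross transversally, then their join is realized,
by the ray from the crossing point with direction $u_{I\cup J}$. Realized trees
are weighted as in \S\ref{sec:trop}.

\subsection{Statement of the technical lemma}

\begin{theorem}\label{thm:tech}
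Tree functions have the following properties.
\begin{enumerate}
\item There are rational numbers $c(T,s)$, indexed by the binary trees $T$ with
leaves $1,\dots,k$ and the sign functions $s$ on their edges, such that for all
$u$ and $\theta$
\[
F_\theta(u)=\sum_{T,s}c(T,s)\,\omega_T(u)\prod_{I\in T}\one[\sgn\theta(I)=s_I].
\]
\item For $(p_1,\dots,p_k)\in L^k$ outside finitely many hyperplanes, $F(u)$ is
the total weight of the realized trees with leaf set $[k]$.
\item Each $\hbar$-coefficient of $F$ is continuous on $\{u_{[k]}\ne0\}$. If
$k\ge2$ and some $u_i$ is zero, then $F(u)=0$.
\item Let $\hbar=0$. Suppose that $I$ and $J=[k]\setminus I$ are the only
proper non-empty sets on which $\theta_{u^0}$ vanishes, and that $u^0_I,u^0_J$
are positive multiples of $u^0_{[k]}$. Then near $u^0$ the functions $F(u|_I)$
and $F(u|_J)$ are polynomials, and
\[
F(u)=\text{\rm polynomial}+\theta_u(I)_+\,F(u|_I)\,F(u|_J).
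\]
\item If $\theta_u(\{l\})>0$, then
$F(u)=\sum_{i<l}\langle u_i,u_l\rangle F(u^{(i)})$, where $u^{(i)}$ is obtained
by deleting $u_l$ and replacing $u_i$ by $u_i+u_l$.
\end{enumerate}
\end{theorem}

The first two items are the essential ones. By the second, $F$ counts trees.
By the first, the only conditions that matter are the signs of
$\omega(u_{[k]},u_I)$, and these are linear in $u$ once the direction of
$u_{[k]}$ is fixed.

\subsection{Proof of the technical lemma}

\begin{proof}[Proof of (1)]
By the Baker--Campbell--Hausdorff formula,
\[
\log(e^Ae^Be^C)=A+B+C+R(A,B,C),
\]
where $R$ is a rational Lie series without linear terms. So \eqref{eq:fact}
reads
\[
Z_\theta=\log\big(\exp(e_1)\cdots\exp(e_k)\big)
-R(\pi_+Z_\theta,\pi_0Z_\theta,\pi_-Z_\theta).
\]
Substitute this equation into itself $k$ times. We obtain a universal rational
combination of iterated brackets of the $e_i$, in which projections are applied
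to some sub-brackets. A bracket contributes to $e_{[k]}$ only if it contains
each $e_i$ exactly once. It then has the shape of a tree $T$ and contributes
$\pm\omega_T(u)$, while each projection imposes the sign of $\theta$ on one
edge of $T$.
\end{proof}

\begin{proof}[Proof of (2)]
A ray with leaf set $I$ lies on the line
\[
\Big\{p:\ \omega(p,u_I)=\sum_{i\in I}\omega(p_i,u_i)\Big\}.
\]
The numbers $\omega(p_i,u_i)$ vary independently as the $p_i$ move on $L$.
Hence, outside finitely many hyperplanes, no three lines with pairwise disjoint
leaf sets have a common point.

Attach to each ray the element $\mu e_I$, where $\mu$ is the weight of its
tree. For general $t>0$ let $\gamma(t)$ be the product of the exponentials of
these elements, over the rays that meet $\{\lambda=t\}$, in order of decreasing
$y$. Rays that meet this line in the same point are parallel, so their elements
commute. For small $t$, $\gamma(t)$ is the left side of \eqref{eq:fact}.

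We claim that $\gamma(t)$ is constant. Consider a point at which rays with
elements $A_1,\dots,A_l$ arrive, in this order. By genericity all double
brackets $[[A_i,A_j],A_{j'}]$ vanish. Therefore
\[
e^{A_1}\cdots e^{A_l}=e^{A_l}\cdots e^{A_1}\prod_{i<j}e^{[A_i,A_j]},
\]
and the factors $e^{[A_i,A_j]}$ commute with all the others. For $i<j$ the ray
of $A_i$ arrives from above that of $A_j$, so the determinant of their
directions is non-negative. Thus the non-zero brackets $[A_i,A_j]$ are exactly
the elements of the rays that start at this point. This proves the claim.

For large $t$, the rays with $\theta_u(I)>0$ come first. They are followed by
the rays parallel to $u_{[k]}$, and then by those with $\theta_u(I)<0$. The
elements of the middle group commute. By the uniqueness in \eqref{eq:fact},
their sum is $\pi_0Z_{\theta_u}$. Now take the coefficient of $e_{[k]}$.
\end{proof}

For the next two items, say that $\theta'$ \emph{refines} $\theta$ if it has
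the same sign as $\theta$ on every set where $\theta\ne0$. In that case,
factoring $\exp(\pi_0Z_\theta)$ with respect to $\theta'$ inside $\fg_0$ turns
\eqref{eq:fact} into the factorization for $\theta'$. So
\begin{equation}\label{eq:refine}
\text{$F_{\theta'}(u)$ is the $e_{[k]}$-coefficient of the middle
$\theta'$-factor of $\exp(\pi_0Z_\theta)$.}
\end{equation}

\begin{proof}[Proof of (3)]
For $u'$ near $u$, the function $\theta_{u'}$ refines $\theta_u$. If
$u_{[k]}\ne0$, the subalgebra $\fg_0\subset\fg_u$ defined by $\theta_u$ is
abelian, because all its vectors $u_I$ are parallel. Hence
$F_{\theta_{u'}}(u)=F(u)$ by \eqref{eq:refine}. By (1), the finitely many
functions $F_{\theta'}$ have polynomial $\hbar$-coefficients, so $F$ is
continuous at $u$. The last assertion holds for each $\omega_T$.
\end{proof}

\begin{proof}[Proof of (4)]
Take $\theta=\theta_{u^0}$ and $u$ near $u^0$. In $\fg_u$ we have
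\[
\pi_0Z_\theta=Ae_I+Be_J+Ce_{[k]},
\]
where $A,B,C$ are polynomials in $u$. On the subsets of $I$, the signs of
$\theta$ agree with those of $\theta_{u|_I}$. So $A=F(u|_I)$, and likewise
$B=F(u|_J)$. Since $[e_I,e_J]=-\theta_u(I)e_{[k]}$, statement
\eqref{eq:refine} gives $F(u)=C+\frac12AB\,|\theta_u(I)|$.
\end{proof}

\begin{proof}[Proof of (5)]
Move $\exp(e_l)$ to the far left in \eqref{eq:fact}. This replaces $e_i$ by
$e_i+[e_i,e_l]$ for $i<l$. The factor $\exp(e_l)$ lies in $\exp(\fg_+)$, so
deleting it does not change the middle factor. In the universal formula from
the proof of (1), exactly one of the brackets $[e_i,e_l]$ must be used to
obtain $e_{[k]}$.
\end{proof}

\subsection{Tree functions with few leaves}

We record some values at $\hbar=0$, which follow from Theorem
\ref{thm:tech}(3) and (5). We have
\begin{equation}\label{eq:two}
F(u_1)=1,\qquad F(u_1,u_2)=\omega(u_1,u_2)_+ .
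\end{equation}
Suppose that $k=3$, and that $\theta_u$ is positive on one singleton $\{l\}$
and negative on the other two. Then
\begin{equation}\label{eq:three}
F(u_1,u_2,u_3)=\begin{cases}\omega(u_2,u_3)\,\omega(u_1,u_2+u_3)&\text{if }l=3,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Finally, if $k\ge2$ and all the $u_i$ are parallel, then $F(u)=0$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A sum over flows}

Let $H$ be the set of vectors with $x>0$, or with $x=0$ and $y>0$. Put
$J_\pm=\{j:\pm\rho_j\in H\}$. Let $\mathcal G$ be the finite set of connected
bipartite graphs with vertex set $J_+\sqcup J_-$ and edge set $[m]$. They have
first Betti number $m-n+1=g$.

For $G\in\mathcal G$ let $E_j\subset[m]$ be the set of edges at $j$. A
\emph{flow} on $G$ is a sequence $u\in(\RR^2)^m$ with $u_{E_j}=\pm v_j$ for
$j\in J_\pm$. Let $u^j$ be the sequence $(u_i)_{i\in E_j}$, in increasing order
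of $i$ if $j\in J_+$ and in decreasing order if $j\in J_-$. Put
\[
W_G(u)=\prod_{i=1}^m\one[u_i\in H]\ \prod_{j=1}^nF(u^j).
\]

\begin{proposition}\label{prop:flow}
If $u$ is an integral flow with $W_G(u)\ne0$, then every $u_i$ satisfies
\eqref{eq:box}. Moreover
\[
\sum_{h\ge0}N_{g,h}(w)\,\hbar^{2h}=\sum_{G\in\mathcal G}\
\sum_{u\text{ integral flow on }G}W_G(u).
\]
\end{proposition}

\begin{proof}
Take a finite set $S\subset\ZZ^2$ that contains all lattice vectors satisfying
\eqref{eq:box}. Choose $\varepsilon>0$ irrational and so small that a vector in
$S$ lies in $H$ if and only if $\lambda=x+\varepsilon y$ is positive on it.
Choose $p_1,\dots,p_m\in L$ with decreasing $y$-coordinates. We take them in
tropically general position, and general for Theorem \ref{thm:tech}(2) applied
to all sequences in $S\cap H$.

Consider a curve through these points, and cut it at the marked points. Let
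$u_i\in H$ be the weighted direction of the edge through $p_i$. Orient each of
the $n$ resulting trees towards its end. We claim that every edge lies on one
side of $L$ and points away from $L$. This is clear for the half-edges at the
marked points. If it holds for the two edges entering a vertex, then they lie
on the same side of $L$, and by balancing it holds for the outgoing edge.

Hence the tree with end $j\in J_\pm$ has leaf vectors $\pm u_i$, for $i$ in
some set $E_j$. These sets define a graph $G\in\mathcal G$, and $u$ is a flow
on it. For $j\in J_+$ the tree is a realized tree for $u^j$. The same holds for
$j\in J_-$ after a rotation by $\pi$, which reverses the order of the points.

Conversely, take $G$, a flow with values in $S\cap H$, and a realized tree for
each $j$. Gluing the trees at the points $p_i$ gives a curve of genus $g$
through these points. The two constructions are mutually inverse and respect
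the weights. So \eqref{eq:corr} and Theorem \ref{thm:tech}(2) give the formula,
with the sum restricted to flows with values in $S$.

Finally, let $u$ be any integral flow with $W_G(u)\ne0$. Take $S$ to contain
the $u_i$. Then $u$ comes from a curve, so it satisfies \eqref{eq:box}.
\end{proof}

\subsection{Quasi-polynomiality}\label{sec:quasi}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Fix $G$ and a spanning tree of $G$. A flow is determined by $w$ and by its
values $z\in\RR^{2g}$ on the remaining edges. It is an integral linear function
of $(z,w)$.

Expand each factor $F(u^j)$ by Theorem \ref{thm:tech}(1), and write
\[
\one[u_i\in H]=\one[x(u_i)>0]+\one[x(u_i)=0]\,\one[y(u_i)>0].
\]
For $j\in J_\pm$ the sign of $\theta_{u^j}(I)$ is that of
$\omega(\pm\rho_j,u_I)$, which is a linear form. So the coefficient of
$\hbar^{2h}$ in $W_G$ is a finite sum of terms in the sense of
\S\ref{sec:lattice}. Each term involves $2m-n=2g-2+n$ nodes, so its polynomial
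has degree $2(2g-2+n)+4h$. Now apply Proposition \ref{prop:flow} and Lemma
\ref{lem:sum} with $N=2g$. If $g=0$, the only vertex is integral.
\end{proof}

We will use the following description of a term. It comes with a binary tree
$T_j$ for each $j$, whose root is the end $j$. Gluing these trees along the
edges of $G$ gives a trivalent graph $\Gamma$ of genus $g$ with $n$ legs. Flows
on $G$ are the same as balanced flows on $\Gamma$ with the values $v_j$ on the
legs, and the edge $I$ of $T_j$ carries the vector $\pm u_I$. Every form of the
term evaluates the flow on a single edge of $\Gamma$. It is either
$\omega(\rho_j,\cdot)$ on an edge of $T_j$, or $x$ or $y$ on an edge of $G$.

\subsection{The surface $\PP^1\times\PP^1$}

\begin{proof}[Proof of Theorem \ref{thm:quadric}]
The ends are $(a_j,0)$ and $(0,b_j)$, and their directions are constant on
$\mathfrak a\times\mathfrak b$. Every form of a term is $x$ or $y$ on an edge
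of $\Gamma$. So a basis consists of the forms $x$ on the complement of one
spanning tree of $\Gamma$, and the forms $y$ on the complement of another.

At the corresponding vertex the $x$-flow is supported on a tree. Its value on
each edge is therefore $\pm\sum_{j\in I}a_j$ for some set $I$. The same holds
for the $y$-flow and $b$. Thus all vertices are integral, and all walls are
resonance hyperplanes. By Lemma \ref{lem:sum}, $N_{g,h}$ is given by a
polynomial $Q$ on $\mathfrak a\times\mathfrak b$.

By symmetry it suffices to prove (1) and (2) in the variable $b$. Fix $a$, $G$,
and one of the finitely many non-negative integral $x$-flows. Let $f(z,b)$ be
the coefficient of $\hbar^{2h}$ in $W_G$, where now $z\in\RR^g$ parametrizes
the $y$-flows. It is positively homogeneous in $(z,b)$ of degree $D-g$. Lemma
\ref{lem:sum} with $N=g$ gives (1).

The function $f(\cdot,b)$ is continuous. Indeed, by Theorem \ref{thm:tech}(3)
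the only possible discontinuities come from factors $\one[y(u_i)>0]$ with
$x(u_i)=0$. Since $G$ is connected and $n>2$, the edge $i$ has an endpoint $j$
with $|E_j|\ge2$, and $F(u^j)$ vanishes when $u_i=0$.

The function $f(\cdot,b)$ also has compact support. By homogeneity and
Proposition \ref{prop:flow}, every rational $y$-flow with $f\ne0$ satisfies
$|y(u_i)|\le\sum|b_j|$, and this extends to real flows by continuity.

Finally,
\[
\sum_{z\in\ZZ^g}f(z,tb)=t^{D-g}\sum_{z\in t^{-1}\ZZ^g}f(z,b).
\]
By Lemma \ref{lem:parity} the polynomial $t\mapsto Q(a,tb)$ has the parity of
$D$. This holds for all lattice points of $\mathfrak a\times\mathfrak b$, which
proves (2).
\end{proof}

\begin{example}
Let $g=1$, with ends $(\pm a,0)$ and $(0,\pm b)$. The vertical ends must be
leaves of $G$, so two edges join the horizontal ends. Write the flow on the
first of these as $(x,-y)$. By Theorem \ref{thm:tech}(5) and \eqref{eq:two},
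only one numbering of the four edges contributes, with weight
$a^2b^2\,x(a-x)\,y(b-y)$ for $0<x<a$ and $0<y<b$. Summing gives \eqref{eq:ex}.

For $a=b=2$ the value is $16$. This is as expected, since tangency to each of
the four boundary lines is a quadratic condition on curves of bidegree $(2,2)$.
\end{example}

\subsection{Periods in low genus}

\begin{lemma}\label{lem:K4}
Let $\Gamma$ be as in \S\ref{sec:quasi}, with $g\le3$. Consider a basis all of
whose forms are $x$, $y$ or $y-x$ on edges of $\Gamma$, and suppose that its
vertex is not a lattice point for some $w\in\Lambda$. Then:
\begin{enumerate}
\item $g=3$, and $\Gamma$ is obtained from the complete graph $K_4$ by
subdividing edges and attaching trees;
\item the basis has one form on each edge of $K_4$, and each of $x$, $y$, $y-x$
is used on a pair of opposite edges;
\item the $x$-flow at the vertex is non-integral on the four edges of $K_4$
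that carry the forms $y$ and $y-x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A graph of genus at most three is planar. So every flow is the sum of a fixed
integral flow and the differences $Z_i-Z_j$ of potentials
$Z_0,\dots,Z_g\in\RR^2$ on the regions. At the vertex, $2g$ independent forms
$\beta(Z_i-Z_j)$ take integer values, where $\beta\in\{x,y,y-x\}$.

Any two of $x,y,y-x$ form a basis of the dual of $\ZZ^2$. So if a pair
$\{i,j\}$ occurs twice, then $Z_i-Z_j$ is integral, and we can identify $i$
with $j$ and lower $g$ by one. For $g=1,2$ some pair always occurs twice, so
the vertex is a lattice point. Hence $g=3$ and each of the six pairs occurs
once. The dual graph then contains $K_4$, which gives (1).

Suppose that $\{i,j\}$ and $\{i,l\}$ carry the same $\beta$. Then we may
replace $\beta(Z_i-Z_l)$ by $\beta(Z_j-Z_l)$, and $\{j,l\}$ occurs twice. This
is excluded, and (2) follows.

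After renumbering, the six conditions say that $Z_1-Z_0$, $Z_2-Z_0$, $Z_3-Z_0$
are congruent modulo $\ZZ^2$ to $(0,t)$, $(t,0)$, $(t,t)$, with $2t\in\ZZ$.
Since the vertex is not a lattice point, $t\notin\ZZ$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}(1)]
By Lemma \ref{lem:K4} all vertices are integral. Apply Lemma \ref{lem:sum}.
\end{proof}

From now on $\hbar=0$. We will use that a sum $\sum_\chi\chi(w)Q_\chi(w)$, over
distinct characters of finite order and with polynomial coefficients, vanishes
on the lattice points of an open cone only if all $Q_\chi$ are zero.

\begin{proof}[Proof of Theorem \ref{thm:periods}(2)]
Take the ends $d(1,\kappa)$, $d(-1,0)$, $a_1(0,-1)$ and $a_2(0,-1)$, where
$a_1+a_2=\kappa d$. If $W_G\ne0$, the two vertical ends are leaves of $G$.
Their edges carry $(0,a_1)$ and $(0,a_2)$, and they are attached to the end
$d(1,\kappa)$.

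The other two edges $f<f'$ carry $(x,y)$ and $(d-x,-y)$. The horizontal end
contributes $d\,y_+$, so we may assume $y>0$ and $0\le x<d$.

At the end $d(1,\kappa)$ we apply Theorem \ref{thm:tech}(5) to the vertical
vectors. Each is added to an earlier edge, which is $f$ or $f'$. There are
three cases.
\begin{itemize}
\item Both are added to $f'$. Two numberings allow this, and the weight is
$a_1a_2(d-x)^2\,d(\kappa x-y)_+$.
\item Only $(0,a_i)$ is added to $f$. Three numberings allow this, and the
weight is $a_1a_2\,x(d-x)\,d(\kappa x-a_i-y)_+$.
\item Both are added to $f$. The weight is zero.
\end{itemize}
Since $\sum_{y=0}^My(M-y)=\binom{M+1}3$, we obtain
\[
N_1=d^2a_1a_2\Bigg[2\sum_{x=0}^d(d-x)^2\binom{\kappa x+1}3
+3\sum_{i=1}^2\sum_{a_i/\kappa\le x\le d}x(d-x)\binom{\kappa x-a_i+1}3\Bigg].
\]

The first sum is a polynomial in $d$. In the second, for $i=1$, put
$l=\kappa x-a_1$. The inner sum becomes
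\[
\frac1{\kappa^3}\sum_{\zeta^\kappa=1}\zeta^{a_1}\sum_{l=0}^{a_2}\zeta^l
(a_1+l)(a_2-l)\binom{l+1}3 .
\]
For $\zeta\ne1$, write the sum over $l$ as the Abel sum over $l\ge0$ minus the
Abel sum over $l>a_2$. The latter contributes a polynomial, because
$\zeta^{a_1+a_2}=1$. The former is a polynomial with leading term
\[
a_1a_2\,\frac{\zeta^2}{(1-\zeta)^4}=\frac{a_1a_2}{|1-\zeta|^4}.
\]
The case $i=2$ is the same, with $\zeta^{a_2}=\zeta^{-a_1}$. Thus
\begin{equation}\label{eq:per1}
N_1=\text{polynomial}+\sum_{\zeta^\kappa=1,\ \zeta\ne1}\zeta^{a_1}
\Big(\frac{6\,d^2a_1^2a_2^2}{\kappa^3|1-\zeta|^4}+\text{lower order terms}\Big).
\end{equation}
For $\kappa\ge2$ this is not a polynomial on any open cone.
\end{proof}

\subsection{The projective plane in genus three}

Take the ends $a_l(0,-1)$, $b_j(1,1)$ and $c_k(-1,0)$, with $l,j,k\in\{1,2\}$
and $a_1+a_2=b_1+b_2=c_1+c_2=d$. We denote the corresponding vertices of $G$ by
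$A_l,B_j,C_k$. Here $m=8$ and $J_+=\{B_1,B_2\}$.

Define linear coordinates $d_{jk}$ on $\Lambda\otimes\RR$ by
\begin{equation}\label{eq:djk}
d_{j1}+d_{j2}=b_j,\qquad d_{1k}+d_{2k}=c_k,\qquad d_{11}+d_{22}=a_1 .
\end{equation}
Then $2d_{11}=a_1+b_1+c_1-d$. We work in the open cone where all $d_{jk}>0$ and
$d_{11}>d_{12}+d_{21}+d_{22}$. The last inequality says that $a_2+b_2+c_2<d$.

Theorem \ref{thm:periods}(3) follows from the next result.

\begin{proposition}
On each chamber of a sufficiently fine arrangement in this cone,
\begin{equation}\label{eq:per3}
N_3=Q_0+(-1)^{a_1+b_1+c_1-d}\,Q_1,
\end{equation}
where $Q_0$ and $Q_1$ are polynomials and the leading term of $Q_1$ is
\[
\frac{315}{1024}\,a_1a_2b_1b_2c_1c_2\,(d_{11}d_{12}d_{21}d_{22})^2 .
\]
\end{proposition}

\begin{proof}
We may assume that the $A_l$ are leaves of $G$, since otherwise $W_G=0$. Their
edges, which we call \emph{pendant}, carry $(0,a_l)$ and are attached to the
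$B_j$. By Lemma \ref{lem:sum}, up to a polynomial, $N_3$ is the sum of the
numbers $\Sigma((W_G)_P)$ over the non-integral vertices $P$. We determine the
pairs $(G,P)$ that can contribute, and then compute their contribution.

\smallskip\noindent\emph{Step 1: the non-integral vertices.}
Let $P$ be a non-integral vertex of a term, lying in the closure of the
polyhedron of that term. The form $x$ occurs only on edges of $G$. The form $y$
occurs only in the trees at the $C_k$, including their leaves, and $y-x$ occurs
only in the trees at the $B_j$.

By Lemma \ref{lem:K4}, two edges $e_1,e_2$ of $G$ have $x=0$ at $P$. Removing
them from $\Gamma$ leaves a connected graph with one cycle. This cycle carries
the other four forms of the basis, alternately $y$ and $y-x$. It passes through
each tree at most once, so it projects to the cycle $B_1C_1B_2C_2$ in $G$. Let
$f_{jk}$ be the edge $B_jC_k$ of this cycle. The eight edges of $G$ are the
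$f_{jk}$, the edges $e_1,e_2$, and the two pendant edges.

The four forms divide the edges at each $B_j$ and each $C_k$ into two
\emph{pieces}, each containing one edge of the cycle. The two pieces that
contain $f_{jk}$ form the \emph{cluster} of $f_{jk}$. Each cluster contains one
vertex of $K_4$, and so exactly one half of $e_1$ or $e_2$. After renaming,
$e_1$ joins the clusters of $f_{11}$ and $f_{22}$, and $e_2$ joins those of
$f_{12}$ and $f_{21}$. We call these two pairs of clusters the \emph{diagonals}.

At $P$, the total flow of a piece is horizontal at $C_k$ and parallel to
$(1,1)$ at $B_j$. Let $f$ be an edge of the cycle, and let $e$ be the edge
$e_1$ or $e_2$ that meets its cluster. Subtracting the two conditions gives
\begin{equation}\label{eq:cluster}
x(u_f)=\alpha_f\pm y(u_e).
\end{equation}
Here $\alpha_f$ is the sum of the $a_l$ in the cluster, and the sign is $+$ if
$e$ lies in the piece at $B_j$ and $-$ otherwise. So on a diagonal $\{f,f'\}$
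we have $x(u_f)+x(u_{f'})=\alpha_f+\alpha_{f'}$.

The numbers $x(u_f)$ are non-negative, and by Lemma \ref{lem:K4}(3) they are
non-integral for some $w$ in the chamber. So they are positive, and each
diagonal contains exactly one pendant edge. If $a_2$ were on the first
diagonal, we would get $2x(u_{f_{22}})=a_2+b_2+c_2-d<0$. Hence $a_1$ is on the
first diagonal, and $x(u_{f_{jk}})=d_{jk}$ by \eqref{eq:djk}.

The pair $(G,P)$ is therefore specified by a numbering of the eight edges and
by one of four \emph{types} on each diagonal. The type records in which cluster
the pendant edge lies, and in which cluster $e$ meets a vertex $B_j$.
Conversely, each such choice defines a pair $(G,P)$.

\smallskip\noindent\emph{Step 2: the local form of $W_G$.}
Let $U^B_{jk}$ and $U^C_{jk}$ be the total flows of the two pieces that contain
$f_{jk}$. For all pairs $(G,P)$ we use the same six coordinates on the space of
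flows:
\[
(y-x)(U^B_{j1}),\qquad y(U^C_{1k}),\qquad x(U^B_{1k}-U^C_{1k})
\qquad(j,k=1,2).
\]
Call them $\epsilon_1,\dots,\epsilon_6$, in this order. They vanish at $P$.
Solving the flow equations gives $2x(U^C_{11})=2d_{11}+\sum\pm\epsilon_i$. All
other components of the flow are integral combinations of $x(U^C_{11})$, the
$\epsilon_i$ and the contact orders. So the integral flows correspond to the
$\epsilon\in\ZZ^6$ with $\sum\epsilon_i\equiv2d_{11}\pmod2$.

By \eqref{eq:cluster}, at $P$ the number $y(u_e)$ is, up to sign, one of the
two $d_{jk}$ of its diagonal. It follows that the value of $\theta$ on a proper
non-empty subset of a piece is proportional to a non-zero linear form in these
two $d_{jk}$. The two pieces at a vertex belong to different diagonals. So for
general $w$ the only sign conditions that change near $P$ are those on the six
$\epsilon_i$.

Write the indicator function of the parity condition as
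$\frac12\big(1+(-1)^{2d_{11}}(-1)^{\sum\epsilon_i}\big)$. The first summand
contributes a polynomial in $w$, as in Lemma \ref{lem:sum}. Therefore
\[
\Sigma((W_G)_P)=\text{polynomial}+\tfrac12(-1)^{2d_{11}}\Alt((W_G)_P),
\]
where $\Alt(\phi)$ is the Abel sum of $(-1)^{\sum\epsilon_i}\phi(\epsilon)$
over $\ZZ^6$. This functional vanishes on functions that are polynomial in one
of the $\epsilon_i$, and we compute modulo these.

By Theorem \ref{thm:tech}(4) we may replace $(W_G)_P$ by
\[
b_1b_2c_1c_2\prod_{i=1}^4(\epsilon_i)_+\cdot\one[u_{e_1}\in H]\,
\one[u_{e_2}\in H]\prod_{\text{pieces}}F(\text{piece}),
\]
where each $F(\text{piece})$ stands for the polynomial that gives it near $P$.
The factors after the dot split according to the diagonals. There are
$\binom84=70$ ways to distribute the eight numbers between the diagonals. It
remains to sum the factor $\nu$ of one diagonal over the four types and the
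orderings of its four edges.

\smallskip\noindent\emph{Step 3: the sum for one diagonal.}
Denote its edges by $f,f',e$, and the pendant edge by $p$, with $u_p=(0,a)$.
Let $\delta,\delta'$ be the values of $x(u_f),x(u_{f'})$ at $P$, so that
$a=\delta+\delta'$. Put
\[
U=U^C_f,\qquad U'=U^B_{f'},\qquad E=U^C_{f'}-U^B_{f'},\qquad\eta=x(E).
\]
Then $\eta=\pm\epsilon_5$ or $\pm\epsilon_6$. First consider the two types in
which $p$ lies in the cluster of $f$. At $P$ they both have $U=(\delta,0)$,
$U'=(\delta',\delta')$ and $E=(0,-\delta')$.

In the first type, the pieces are $\{f,p\}$ and $\{f',e\}$ at the $B_j$, and
$\{f,e\}$ and $\{f'\}$ at the $C_k$. Here $u_e=-E$, $u_f=U+E$ and
$u_{f'}=U'+E$. The condition $u_e\in H$ means $\eta\le0$. By \eqref{eq:two},
only the ordering $f'<e<f<p$ contributes, with weight
\[
M_1=a\,(x(U)+\eta)\,\omega(E,U')\,\omega(E,U).
\]

In the second type, the pieces are $\{f,e,p\}$ and $\{f'\}$ at the $B_j$, and
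$\{f\}$ and $\{f',e\}$ at the $C_k$. Here $u_e=E$, $u_f=U$ and $u_{f'}=U'$. The
condition $u_e\in H$ means $\eta>0$. The piece $\{f',e\}$ requires $f'<e$ and
contributes $\omega(E,U')$. On the piece $\{f,e,p\}$ the function $\theta$ is
positive on $p$ and negative on $f$ and $e$, so \eqref{eq:three} applies and
$p$ must come last. There is one ordering with $e<f$, and there are two with
$f<e$. The total weight is
\[
M_2=\omega(E,U')\Big[a\,x(U)\big(\omega(E,U)+a\eta\big)
+2a\eta\big(a\,x(U)-\omega(E,U)\big)\Big].
\]

Together the two types give $M_1+(M_2-M_1)\one[\eta>0]$, and
\[
M_2-M_1=3a\,\eta\,\omega(E,U')\big(a\,x(U)-\omega(E,U)\big).
\]
At $P$ we have $\omega(E,U')=\delta'^2$ and $a\,x(U)-\omega(E,U)=\delta^2$.

The other two types are obtained by interchanging $f$ and $f'$, which changes
the sign of $\eta$. Since $(-\eta)_+=\eta_+-\eta$, the sum of $\nu$ over all
types and orderings is
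\[
\text{polynomial}+\eta_+R,
\]
where $R$ is a homogeneous polynomial of degree five in $(\epsilon,w)$, equal
to $6a\,\delta^2\delta'^2$ at $\epsilon=0$.

\smallskip\noindent\emph{Conclusion.}
We have shown that \eqref{eq:per3} holds with
\[
Q_1=\tfrac12\Alt\Big(S\prod_{i=1}^6(\epsilon_i)_+\Big),
\]
where $S$ is a homogeneous polynomial in $(\epsilon,w)$ and
\[
S(0,w)=70\cdot36\;a_1a_2b_1b_2c_1c_2\,(d_{11}d_{12}d_{21}d_{22})^2 .
\]
The monomials of $S$ that involve $\epsilon$ contribute terms of lower degree
in $w$. The Abel sum of $(-1)^tt$ over $t\ge0$ is $-1/4$. So the leading term
of $Q_1$ is $\frac12\,4^{-6}\,S(0,w)$, and $2520/8192=315/1024$.
\end{proof}

\end{document}
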